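\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

\title[Identities, completions and isomorphisms]{Identities, completions and isomorphisms of simple algebras and superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ and $B$ be algebras of arbitrary dimension and signature over a field of characteristic zero. Suppose that they are boundedly prime, as are all simple associative, Lie and Jordan algebras, and that their codimensions are exponentially bounded. We prove that $A$ and $B$ have the same identities exactly when both are dense in one linearly compact algebra over an extension field. This also holds for graded identities and for the identities of Grassmann envelopes. We further answer a question of Shestakov: over an algebraically closed field of characteristic not $2$, a finite-dimensional simple superalgebra is determined by the identities of its Grassmann envelope.
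\end{abstract}
\maketitle

\section*{Introduction}

A finite-dimensional simple algebra over an algebraically closed field can be recovered from its polynomial identities. This was shown for Lie algebras by Kushkulei and Razmyslov \cite{KR}, for Jordan algebras by Drensky and Racine \cite{DR}, and for prime algebras of any signature by Razmyslov \cite[\S 5]{R2}; see also Shestakov and Zaicev \cite{SZ}. Graded versions are due to Koshlukov and Zaicev \cite{KZ}, Aljadeff and Haile \cite{AH}, Bianchi and Diniz \cite{BD} and, for all semigroup gradings, Bahturin and Yasumura \cite{BY1}. These theorems leave two problems open.
\begin{itemize}
\item When do two infinite-dimensional simple algebras have the same identities? They need not be isomorphic: the Lie algebras $\mathrm{Der}\,\F[x]$ and $\mathrm{Der}\,\F[x,x^{-1}]$ have the same identities, because both are dense in $\mathrm{Der}\,\F[[x-1]]$.
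\item Is a finite-dimensional simple superalgebra over an algebraically closed field determined by its \emph{superpolynomial identities}, that is, by the ordinary identities of its Grassmann envelope? This question of Shestakov is recorded in \cite{BY2}, where it is answered for associative superalgebras in characteristic zero.
\end{itemize}

We solve the first problem in characteristic zero for algebras of exponential codimension growth, and the second in every characteristic other than $2$. For the first we need a uniform version of primeness, which we call bounded primeness (Definition \ref{bp}). It is automatic for simple associative, Lie and Jordan algebras. The answer is that a common completion, as in the example above, is the only way in which the identities can coincide.

\begin{thm}\label{main}
Let $\F$ be a field of characteristic zero. Let $A$ and $B$ be boundedly prime $\F$-algebras, and suppose that the codimensions of $A$ are exponentially bounded. Then $A$ and $B$ have the same identities if, and only if, there are a field $\K\supseteq\F$ and a linearly compact $\K$-algebra $L$ in which both embed as $\F$-subalgebras with dense $\K$-span. If $A$ and $B$ are simple, then $L$ can be chosen topologically simple.
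\end{thm}

The signature is arbitrary, so Theorem \ref{main} covers algebras with an involution or with a grading of finite support. There is no assumption of finite generation or of a Capelli identity, and no classification is used. If $A$ is finite-dimensional, then so is $L$; for $A=M_n(\F)$ one obtains the embedding form of Posner's theorem. For superalgebras we prove the following two results.

\begin{thm}\label{super}
Let $\F$ be a field of characteristic zero. Let $A$ and $B$ be boundedly prime superalgebras, and suppose that the codimensions of the Grassmann envelope of $A$ are exponentially bounded. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ and $B$ have the same superpolynomial identities;
\item[(ii)] $A$ and $B$ have the same $\mathbb Z_2$-graded identities;
\item[(iii)] $A$ and $B$ embed, with dense span, in one linearly compact superalgebra over an extension of $\F$.
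\end{enumerate}
\end{thm}

\begin{thm}\label{shestakov}
Let $\F$ be algebraically closed of characteristic not $2$. Two finite-dimensional prime superalgebras over $\F$ with the same multilinear superpolynomial identities are isomorphic. If both odd parts are zero, this holds in characteristic $2$ as well.
\end{thm}

The purely even case of Theorem \ref{shestakov} contains the isomorphism theorems quoted above. It shows that multilinear identities suffice for them in every characteristic.

The closest antecedent of Theorem \ref{main} known to us is Razmyslov's study \cite{R1} of subalgebras of finite codimension in Lie algebras that satisfy the identities of an algebra of Cartan type. The arguments of \cite{SZ,BD} localize a generic algebra at the center of its multiplication algebra, and rely on the latter being a PI-algebra. We work instead with seminorms on the tensor powers of the free algebra. We show that a minimal seminorm which detects all non-identities is realized by a completion of $A$ and also by a completion of $B$, and that it determines this completion. Several standard devices enter the proof and are credited where they occur. The growth hypothesis cannot be omitted (Remark \ref{examples}). We do not know whether bounded primeness can be omitted for simple algebras of arbitrary signature.

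Section \ref{prelim} fixes the terminology. In Section \ref{inter} we construct and compare completions, and we study tensor polynomials of superalgebras. Theorem \ref{main} is proved in Section \ref{proof1}, and the other two theorems in Section \ref{proof2}.

\section{Preliminaries}\label{prelim}

An \textbf{algebra} is a vector space with a family of multilinear operations of positive arities, indexed by a fixed signature. Let $\cF$ be the free algebra on $x_1,x_2,\dots$, let $\Id(A)\subseteq\cF$ be the ideal of identities of $A$, and let $P_n$ be the space of multilinear polynomials in $x_1,\dots,x_n$. We also regard $w\in P_n$ as a linear map $A^{\otimes n}\to A$. The \textbf{codimensions} $c_n(A)=\dim P_n/(P_n\cap\Id(A))$ are \textbf{exponentially bounded} if $c_n(A)\le d^n$ for some $d\geq 1$ and all $n$. An algebra is \textbf{simple} if it has no nontrivial ideals and some operation of arity at least $2$ is non-zero.

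\begin{defn}\label{bp}
A non-zero algebra $A$ is \textbf{prime} if for all non-zero $a,b\in A$ there are $m\geq0$, $w\in P_{m+2}$ and $z\in A^m$ with $w(a,b,z)\ne0$. It is \textbf{boundedly prime}, with bound $\ell$, if one can always take $m\le\ell$.
\end{defn}

Simple algebras are prime. A finite-dimensional prime algebra is boundedly prime, since the bilinear maps $w(\cdot,\cdot,z)$ span a finite-dimensional space. Prime associative algebras are boundedly prime, since $aAb\neq 0$. In characteristic zero so are the prime nondegenerate alternative and Jordan algebras \cite{BMS}, and the prime nondegenerate Lie algebras, in which $[a,[b,A]]\ne0$ \cite{GG}. Simple Jordan and Lie algebras of characteristic zero are nondegenerate; see \cite{Z,FL}. These examples are not used in the proofs.

As in \cite{BY1}, we treat a grading of finite support by adding the projections onto its components to the signature. Ideals, homomorphisms and identities then become the graded ones. In Definition \ref{bp} it is then enough to consider homogeneous elements and monomials in the original operations.

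A \textbf{superalgebra} is a $\mathbb Z_2$-graded algebra; simplicity and primeness are understood in the graded sense. Its \textbf{Grassmann envelope} is $E(A)=E_0\otimes A_0\oplus E_1\otimes A_1$, where $E$ is the Grassmann algebra of countable rank. For an ungraded $w\in P_n$, we write $w_A:A^{\otimes n}\to A$ for the map obtained when permutations of the arguments act with the Koszul sign. Then $w\in\Id(E(A))$ if and only if $w_A=0$. Koszul signs occur only in Subsection \ref{tensorpol} and Section \ref{proof2}.

We write $a_1\wedge\dots\wedge a_r=\sum_{\sigma\in S_r}\mathrm{sgn}(\sigma)\,a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(r)}$ and call this a \textbf{wedge of length} $r$. If $\lambda$ is a partition of $q$ with at most $n$ rows, the Frobenius formula for the degree $f^\lambda$ of the corresponding character of $S_q$ gives
\begin{equation}\label{hook}
f^\lambda\ \ge\ (q+n)^{-n^2}\,\frac{q!}{\lambda_1!\cdots\lambda_n!}.
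\end{equation}

All \textbf{seminorms} are ultrametric, and fields carry the trivial absolute value unless another is specified. A seminorm on a $\K$-space $V$ extends to its tensor powers by
\[
\|t\|=\inf\Big\{\max_i\|v_{i1}\|\cdots\|v_{in}\| \ \Big|\ t=\sum_i v_{i1}\otimes\dots\otimes v_{in}\Big\}.
\]
A finite-dimensional subspace has an orthogonal basis, namely a basis adapted to the flag of balls. Such a basis extends to one of any larger finite-dimensional subspace. In an orthogonal basis $(e_j)$, the number $\|t\|$ is the largest product $\|e_{j_1}\|\cdots\|e_{j_n}\|$ belonging to a non-zero coordinate of $t$.

A \textbf{filtered space} is a finite or countable product $L=\prod_{j}\K e_j$ with a norm $\|\sum\lambda_je_j\|=\max\{s_j\mid\lambda_j\ne0\}$, where $s_1\ge s_2\ge\dots>0$, and $s_j\to0$ in the infinite case. The same coordinate formula gives the norm of a tensor over $L$. If the seminorm of $V$ is bounded and all balls of positive radius have finite codimension, then the separated completion of $V$ is a filtered space, and completion preserves the seminorms of tensors. For a field $\M\supseteq\K$ we put $L_\M=\prod_j\M e_j$.

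An algebra is \textbf{linearly compact} if its underlying topological space is a product of copies of the discrete base field and its operations are continuous. A \textbf{filtered algebra} is an algebra $L$ which is a filtered space with $\|w(y_1,\dots,y_n)\|\le\|y_1\|\cdots\|y_n\|$ for all $n$ and $w\in P_n$. It is linearly compact, and $L_\M$ is again a filtered algebra.

\section{Intermediate results}\label{inter}

In Subsections \ref{alt} and \ref{gauges}, $\F$ has characteristic zero, $A$ is boundedly prime with bound $\ell$, and $c_n(A)\le d^n$ for all $n$. We put
\[
C=d^{\ell+1},\qquad c=C^{-\ell}.
\]

\subsection{On alternating polynomials}\label{alt}

Induction on $n$ gives the following.

\begin{lem}\label{many}
For non-zero $a_1,\dots,a_n\in A$ there are $m\le\ell(n-1)$, $w\in P_{n+m}$ and $z\in A^m$ with $w(a_1,\dots,a_n,z)\ne0$. \hfill\qedsymbol
\end{lem}

For $a\ne0$ we fix a non-zero element $a^{[n]}=w(a,\dots,a,z)$ of this form, with $n$ copies of $a$.

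\begin{lem}\label{wedge}
Let $u\in A^{\otimes n}$ be a tensor product of wedges of lengths $r_1,\dots,r_m$. If $w(u)\ne0$ for some $w\in P_n$, then $r_1!\cdots r_m!\le C^n$.
\end{lem}
\begin{proof}
Lift $u$ to a product of wedges $\tilde u\in V^{\otimes n}$ along a linear map $V\to A$, where $\dim V=n$. Let $k\geq1$. Lemma \ref{many}, applied to $k$ copies of $w(u)$, gives a multilinear $w'$ of degree at most $(n+\ell)k$ and a tensor $z$ with $w'(u^{\otimes k}\otimes z)\ne0$. Let $\varphi:V^{\otimes nk}\to A$ be induced by $w'(\,\cdot\otimes z)$. The maps $\varphi\sigma$, $\sigma\in S_{nk}$, span a space of dimension at most $d^{(n+\ell)k}$.

Choose $\lambda\vdash nk$ whose central idempotent $e_\lambda$ satisfies $\varphi(e_\lambda\tilde u^{\otimes k})\ne0$. Then $f^\lambda\le d^{(n+\ell)k}$, and $\lambda$ has at most $n$ rows. The tensor $\tilde u^{\otimes k}$ transforms by the sign character of the Young subgroup $(S_{r_1}\times\dots\times S_{r_m})^k$. By Young's rule, $\lambda$ is dominated by $k\mu$, where $\mu_j=\#\{i\mid r_i\ge j\}$. Hence $\prod\lambda_j!\le\prod(k\mu_j)!$. Using \eqref{hook}, taking $k$-th roots and letting $k\to\infty$, we obtain
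\[
\prod_{\mu_j>0}(n/\mu_j)^{\mu_j}\le d^{n+\ell}\le C^n.
\]
Since $j\mu_j\le n$, the left side is at least $\prod_j j^{\mu_j}=\prod_i r_i!$.
\end{proof}

\subsection{On seminorms on tensor powers}\label{gauges}

\begin{defn}
A \textbf{gauge} on an algebra $U$ is a family $\alpha$ of $S_n$-invariant seminorms on the spaces $U^{\otimes n}$, $n\ge1$, such that
\begin{enumerate}
\item[(G1)] $\alpha(s\otimes t)\le\alpha(s)\alpha(t)$;
\item[(G2)] $\alpha((w\otimes\id)t)\le\alpha(t)$ for $t\in U^{\otimes n}$, $w\in P_m$ and $m\le n$;
\item[(G3)] $\alpha(u_1\wedge\dots\wedge u_r)\le C^r/r!$ for $r\geq1$ and $u_i\in U$.
\end{enumerate}
We give $\alpha$ the value $1$ on non-zero scalars. A gauge is \textbf{multiplicative} if equality holds in (G1), and \textbf{faithful} if $\alpha(u)\ge c$ for every non-zero $u\in U$.
\end{defn}

Gauges are ordered pointwise, and the infimum of a chain of gauges is a gauge. By (G3), $\alpha\le C$ on $U$. Therefore
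\begin{equation}\label{contract}
\alpha(w(u_1,\dots,u_n,z))\le C^m\alpha(u_1\otimes\dots\otimes u_n)\qquad(w\in P_{n+m},\ z\in U^m).
\end{equation}

\begin{lem}\label{exist}
The algebra $A$ has a faithful gauge.
\end{lem}
\begin{proof}
Consider expressions $(w_1\otimes\dots\otimes w_n)\sigma(u_1\otimes\dots\otimes u_m)$, where the $w_j$ are multilinear polynomials, $\sigma$ is a permutation and $u_i$ is a wedge of length $r_i$. Give such an expression the weight $\prod_i C^{r_i}/r_i!$. Let $\alpha(t)$ be the infimum, over all ways of writing $t$ as a sum of such expressions, of the largest weight that occurs. The axioms of a gauge follow directly from this definition. If $t$ is a non-zero element of $A$, some summand is non-zero, and its weight is at least $1\geq c$ by Lemma \ref{wedge}.
\end{proof}

The first half of the next proof adapts the smoothing of seminorms \cite[1.3.2]{BGR} and Berkovich's use of minimal seminorms \cite[1.2]{Be}.

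\begin{lem}\label{mult}
If $\beta$ is a faithful gauge on $A$, there is a faithful multiplicative gauge $\gamma\le\beta$.
\end{lem}
\begin{proof}
Fix $b\neq0$. We first find a multiplicative $\gamma\le\beta$ with $\gamma(b)\ge c$. Inequality \eqref{contract} for $b^{[n]}$ gives $\beta(b^{\otimes n})\ge c^n$. Put $\rho(t)=\lim_n\beta(t^{\otimes n})^{1/n}$. This is a gauge; the ultrametric inequality holds because $(s+t)^{\otimes n}$ is a sum of permutations of the tensors $s^{\otimes i}\otimes t^{\otimes(n-i)}$. Moreover $\rho\le\beta$, $\rho(b)\ge c$, and $\rho$ is power-multiplicative, that is, $\rho(t^{\otimes n})=\rho(t)^n$.

For a power-multiplicative gauge $\gamma$ and a tensor $u$ with $\gamma(u)>0$, put
\[
\gamma_u(t)=\lim_n\frac{\gamma(t\otimes u^{\otimes n})}{\gamma(u)^n}.
\]
The sequence is non-increasing. Passing to the limit in the axioms shows that $\gamma_u$ is a power-multiplicative gauge, with $\gamma_u\le\gamma$ and $\gamma_u(t\otimes u)=\gamma_u(t)\gamma(u)$.

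Let $\mathcal S$ be the set of power-multiplicative gauges $\gamma\le\rho$ such that $\gamma(t\otimes b)=\gamma(t)\rho(b)$ for all $t$, including $t=1$. It contains $\rho_b$, and it is closed under infima of chains and under $\gamma\mapsto\gamma_u$. A minimal $\gamma\in\mathcal S$ thus satisfies $\gamma(t)=\gamma_u(t)\le\gamma(t\otimes u)/\gamma(u)$ whenever $\gamma(u)>0$. So $\gamma$ is multiplicative, and $\gamma(b)=\rho(b)\ge c$.

Now let $b_1,\dots,b_r$ be non-zero and let $n\geq1$. By Lemma \ref{many} there is a non-zero element $b=w(b_1^{[n]},\dots,b_r^{[n]},z)$, where $z$ has at most $\ell r$ entries. Take $\gamma$ as above for this $b$. By \eqref{contract}, for every $i$,
\[
c\le\gamma(b)\le C^{(\ell+1)r}\,\gamma(b_i^{[n]})\le C^{(\ell+1)r}\,(\gamma(b_i)/c)^n .
\]
Given $\varepsilon>0$, a large $n$ therefore yields a multiplicative $\gamma\leq\beta$ with $\gamma(b_i)\ge c-\varepsilon$ for all $i$. The multiplicative gauges below $\beta$ form a compact space under pointwise convergence. We have shown that the closed conditions $\gamma(a)\ge c-\varepsilon$, for $a\ne0$ and $\varepsilon>0$, have the finite intersection property. Some $\gamma$ satisfies all of them.
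\end{proof}

Let $\gamma$ be a multiplicative gauge on $A$, and let $R$ be the symmetric algebra of $A^{(1)}\oplus A^{(2)}\oplus\cdots$, a direct sum of copies of $A$. For a sequence $I=(i_1,\dots,i_n)$ define a linear map $A^{\otimes n}\to R$, $t\mapsto t^I$, by $(a_1\otimes\dots\otimes a_n)^I=a_1^{(i_1)}\cdots a_n^{(i_n)}$. A non-zero multihomogeneous $P\in R$ is uniquely of the form $t^I$, with $I$ non-decreasing and $t$ fixed by the stabilizer of $I$ in $S_n$. We put $|P|=\gamma(t)$. For general $P$ we take the maximum over its multihomogeneous components. Then $|t^I|\le\gamma(t)$ for all $t$ and $I$, with equality if the entries of $I$ are distinct. Consequently $|\cdot|$ is a submultiplicative seminorm.

The next lemma is a version for seminorms of the relation between equivariant primes and ordinary primes in twisted commutative algebras; compare \cite{Sn}.

\begin{lem}\label{val}
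We have $|PQ|=|P||Q|$ for all $P,Q\in R$.
\end{lem}
\begin{proof}
Call an endomorphism of $R$ of the form $a^{(i)}\mapsto\sum_j\theta_{ij}a^{(j)}$, $\theta_{ij}\in\F$, a substitution. Substitutions do not increase $|\cdot|$. Hence they do not increase the seminorm $|P|_{\rm sp}=\lim_k|P^k|^{1/k}$. Let $D_{ij}$ be the derivation that sends $a^{(j)}$ to $a^{(i)}$ and kills the other copies of $A$, and let $\mathcal D$ be the unital algebra generated by the $D_{ij}$. As $\F$ is infinite, $D_{ij}P$ is a linear combination of images of $P$ under substitutions. So $\mathcal D$ increases neither seminorm. Extracting a multihomogeneous component and polarizing it, we see that
\begin{equation}\label{polar}
\mathcal DP\text{ contains an element }t^I\text{ with }\gamma(t)=|P|,
\end{equation}
where the entries of $I$ are distinct and as large as we wish.

We first show that $|\cdot|_{\rm sp}=|\cdot|$. By \eqref{polar} it suffices to prove $|t^I|_{\rm sp}\ge\gamma(t)$ when $I$ has distinct entries. Let $t\in W^{\otimes n}$, where $W\subseteq A$ has finite dimension $m$, and let $k\geq1$. For $J\in\{1,\dots,m\}^{nk}$ let $e_J\in\F S_{nk}$ be the average over the stabilizer of $J$. The images of the $e_J$ span $W^{\otimes nk}$. Conjugation permutes the $e_J$, so the left ideal that they generate is two-sided, and its unit acts as the identity on $W^{\otimes nk}$. Hence
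\[
\gamma(t)^k=\gamma(t^{\otimes k})\le\max_J\gamma(e_Jt^{\otimes k})=\max_J|(t^{\otimes k})^J| .
\]
Each $(t^{\otimes k})^J$ is a product of $k$ elements of the finite set $\{t^{J'}\mid J'\in\{1,\dots,m\}^n\}$, and these elements are images of $t^I$ under substitutions. Taking $k$-th roots and letting $k\to\infty$ gives $\gamma(t)\le|t^I|_{\rm sp}$.

Now suppose that $|PQ|<|P||Q|$. For $D=D_{ij}$ and $P'\in R$ we have
\[
(DP'\cdot Q)^2=DP'\cdot Q\cdot D(P'Q)-DP'\cdot DQ\cdot P'Q ,
\]
and so $|DP'\cdot Q|^2\le|P'||Q||P'Q|$. Thus the subspace of all $P'$ with $|P'|\le|P|$ and $|P'Q|<|P||Q|$ is stable under $\mathcal D$. We may therefore replace $P$ by an element $t^I$ as in \eqref{polar}. In the same way we replace $Q$ by an element $s^J$, with $J$ disjoint from $I$. Then $|t^Is^J|=\gamma(t\otimes s)=\gamma(t)\gamma(s)$, a contradiction.
\end{proof}

\begin{prop}\label{completion}
Let $\beta$ be a faithful gauge on $A$. There are a field $\K\supseteq\F$ and a filtered $\K$-algebra $L$ containing $A$, with $\K A$ dense in $L$, such that the norms of tensors over $L$ restrict to a faithful gauge $\alpha\le\beta$ on $A$.
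\end{prop}
\begin{proof}
Take $\gamma\le\beta$ as in Lemma \ref{mult}. By Lemma \ref{val}, $|\cdot|$ induces an absolute value on the field of fractions $\E$ of $R/\{P\mid |P|=0\}$. Let $\cO$ be its valuation ring, $\mathfrak m$ the maximal ideal and $\K=\cO/\mathfrak m$. The absolute value is trivial on $\F$, so $\F\subseteq\K$. Define $\E$-linear forms $\mu_i$ on $\E\otimes A$ by $\mu_i(a)=a^{(i)}$, and put $N(y)=\sup_i|\mu_i(y)|$. This is a seminorm over the valued field $\E$. It agrees with $\gamma$ on $A$, so $N\le C$ on $\cO\otimes A$.

\emph{Step 1: two properties of $N$.} Let $W\subseteq A$ be finite-dimensional, and let $r$ be the rank of the restrictions of the $\mu_i$ to $\E\otimes W$. Choose $a_1,\dots,a_r\in W$ so that the matrix $(\mu_i(a_j))$ has rank $r$. Permutations of the upper indices preserve $|\cdot|$, so all $r\times r$ minors of this matrix have the same absolute value. By Cramer's rule, any $r$ of the restrictions generate the $\cO$-module spanned by all of them.

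It follows that $N(y)=|\mu_i(y)|$ for $y\in R\otimes A$ and every index $i$ that does not occur in the coefficients of $y$. Let $y_1,\dots,y_n\in R\otimes A$ and $w\in P_n$, and let $i_1,\dots,i_n$ be distinct indices occurring in none of the $y_j$. Applying (G2) to each multihomogeneous component gives $|\mu_{i_1}(w(y_1,\dots,y_n))|\le|\mu_{i_1}(y_1)\cdots\mu_{i_n}(y_n)|$. After clearing denominators we obtain
\begin{equation}\label{submult}
N(w(y_1,\dots,y_n))\le N(y_1)\cdots N(y_n)\qquad(y_j\in\E\otimes A).
\end{equation}

Next, diagonalize the matrix of $\mu_1,\dots,\mu_r$ on $W$ by invertible row and column operations over $\cO$. This gives an $\cO$-basis $(e_j)$ of $\cO\otimes W$ and $\cO$-linear combinations $\nu_j$ of the $\mu_i$, with $\nu_j(e_l)=0$ for $l\ne j$ and $|\nu_j(e_j)|=N(e_j)$. Write $t\in W^{\otimes n}$ as $\sum_J\lambda_J\,e_{j_1}\otimes\dots\otimes e_{j_n}$, with $\lambda_J\in\cO$. Then
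\begin{equation}\label{coord}
|\lambda_J|\,N(e_{j_1})\cdots N(e_{j_n})=|(\nu_{j_1}\otimes\dots\otimes\nu_{j_n})(t)|\le\sup_I|t^I|\le\gamma(t).
\end{equation}

\emph{Step 2: reduction.} For $y\in\K\otimes A$ let $\|y\|$ be the infimum of $N$ over the preimages of $y$ in $\cO\otimes A$. This is a seminorm over the trivially valued field $\K$. It is bounded by $C$ and satisfies the analogue of \eqref{submult}. Only the coefficients with $|\lambda_J|=1$ survive modulo $\mathfrak m$, so \eqref{coord} gives $\|t\|\le\gamma(t)$ for $t\in A^{\otimes n}$. Hence $\alpha(t)=\|t\|$ is a gauge on $A$, and $\alpha\le\beta$.

\emph{Step 3: $\alpha$ is faithful.} Suppose that $b\ne0$ and $\|b\|<c$. Then $b=y+\theta y'$ with $y,y'\in\cO\otimes A$, $\theta\in\mathfrak m$ and $N(y)<c$. Substitute this sum for each of the $n$ copies of $b$ in $b^{[n]}$ and expand. On a term with $j$ copies of $\theta y'$, the value of $N$ is at most
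\[
\min\big\{\,C|\theta|^j,\ N(y)^{n-j}C^{j+\ell n}\,\big\}.
\]
The first bound holds because the term lies in $\theta^j(\cO\otimes A)$, and the second follows from \eqref{submult}. Choose $0<\eta<1$ with $N(y)^{1-\eta}C^{\eta+\ell}<1$. Use the first bound for $j\ge\eta n$ and the second for $j<\eta n$. We get $N(b^{[n]})\to0$, which contradicts $N(b^{[n]})=\gamma(b^{[n]})\ge c$.

\emph{Step 4: completion.} If $a_1,\dots,a_r\in A$ are linearly independent over $\K$ modulo the ball of radius $\varepsilon>0$, then $\varepsilon^r\le\|a_1\wedge\dots\wedge a_r\|\le C^r/r!$. This bounds $r$, so the ball has finite codimension. The separated completion $L$ of $\K\otimes A$ is therefore a filtered algebra. By Step 3, $A$ embeds in it.
\end{proof}

\subsection{A technical result on scalar extensions of filtered spaces}

The norms of tensors determine a completion, even if the base fields differ.

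\begin{lem}\label{compare}
Let $L$ and $L'$ be filtered spaces over extensions $\K$ and $\K'$ of $\F$. Let $h:V\to L$ and $h':V\to L'$ be $\F$-linear maps whose images have dense span. Suppose that $\|h(t)\|=\|h'(t)\|$ for all $n$ and all $t\in V^{\otimes n}$. Then there are $\F$-embeddings of $\K$ and $\K'$ into a field $\M$ such that $L_\M$ and $L'_\M$ induce the same seminorm on $\M\otimes V$.
\end{lem}
\begin{proof}
Let $s_j$ and $s_j'$ be the weights of $L$ and $L'$, extended by zero. By density, the largest value of $\|h(v_1\wedge\dots\wedge v_r)\|$ is $s_1\cdots s_r$. Hence $s_j=s'_j$ for all $j$.

Call $r$ a jump if $s_r>s_{r+1}$. For a jump $r$ and $v\in V^r$, let $\delta_r(v)\in\K$ be the determinant of the first $r$ coordinates of $h(v_1),\dots,h(v_r)$, and define $\delta'_r(v)\in\K'$ likewise. Then
\[
\|h(v_1\wedge\dots\wedge v_r)-\delta_r(v)\,e_1\wedge\dots\wedge e_r\|<s_1\cdots s_r .
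\]
Let $Q$ be a polynomial over $\F$ in variables indexed by the pairs $(r,v)$, homogeneous of some degree $m_r$ in the variables with first index $r$, for each $r$. Replace every monomial of $Q$ by the tensor product of the corresponding wedges, in non-decreasing order of length. For the resulting tensor $t_Q$ we have
\[
Q(\delta)=0\iff\|h(t_Q)\|<\prod_r(s_1\cdots s_r)^{m_r}.
\]
Thus $Q(\delta)=0$ if and only if $Q(\delta')=0$.

For each jump choose $u_r\in V^r$ with $\delta_r(u_r)\ne0$. Then $\delta'_r(u_r)\ne0$, and the ratios $\delta_r(v)/\delta_r(u_r)$ satisfy the same algebraic relations over $\F$ as the ratios $\delta'_r(v)/\delta'_r(u_r)$. So they generate isomorphic subfields of $\K$ and $\K'$. Let $\M$ be a compositum of $\K$ and $\K'$ over this common subfield.

The subspace $\{y\in\M\otimes V\mid\|h(y)\|<s_r\}$ is the common kernel of the first $r$ coordinates. By Cramer's rule it is also the common kernel of the $r$ linear forms obtained from $\delta_r(\cdot)/\delta_r(u_r)$ by fixing all entries of $u_r$ but one. These forms are the same for $h$ and $h'$. So the two seminorms coincide.
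\end{proof}

\subsection{On tensor polynomials of superalgebras}\label{tensorpol}

In this subsection $\F$, $A$ and $B$ satisfy the hypotheses of Theorem \ref{shestakov}, and permutations act with Koszul signs. The first lemma uses Martindale's density argument; see \cite{EMO}.

\begin{lem}\label{separate}
For every non-zero $t\in A^{\otimes n}$ there are $m\geq 0$, $w\in P_{n+m}$ and $z\in A^{\otimes m}$ with $w_A(t\otimes z)\ne0$.
\end{lem}
\begin{proof}
The operators $x\mapsto w_A(x\otimes z)$ span a unital graded algebra $M$. The graded $M$-submodules of $A$ are its graded ideals. Let $I\neq0$ be a graded ideal and $\chi:I\to A$ a homogeneous map commuting with $M$. We claim that $\chi$ is a scalar. For homogeneous $x,y\in A$ we have
\begin{align*}
\chi w_A(x\otimes y\otimes z)&=w_A(\chi x\otimes y\otimes z)&&\text{if }x\in I,\\
\chi w_A(x\otimes y\otimes z)&=(-1)^{|\chi||x|}w_A(x\otimes\chi y\otimes z)&&\text{if }y\in I,
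\end{align*}
where the bars denote parity.

Suppose that $\chi$ is even. By primeness $A$ has a unique minimal graded ideal. It lies in $I$ and is preserved by $\chi$, so it contains a homogeneous eigenvector $x$, with eigenvalue $\lambda$. Then $w_A(x\otimes(\chi-\lambda)y\otimes z)=0$ for all $w$, $z$ and $y\in I$, and primeness gives $\chi=\lambda$.

Suppose that $\chi$ is odd, and let $x,y\in I$ be homogeneous. Apply $\chi$ to the equality $w_A(\chi x\otimes y\otimes z)=(-1)^{|x|}w_A(x\otimes\chi y\otimes z)$. This gives $2w_A(\chi x\otimes\chi y\otimes z)=0$, so $\chi=0$. The claim follows.

Next let $a_1,\dots,a_r$ be homogeneous and linearly independent. We show by induction on $r$ that some $T\in M$, which can then be taken homogeneous, kills $a_2,\dots,a_r$ but not $a_1$. For $r\ge2$ let $J\subseteq M$ be the annihilator of $a_3,\dots,a_r$. By induction $Ja_2\ne0$. If no $T$ exists, then $Ta_2\mapsto Ta_1$ is a well-defined homogeneous map $Ja_2\to A$ commuting with $M$. It is a scalar $\lambda$, which is zero if the parities of $a_1$ and $a_2$ differ. Then $J$ kills the homogeneous element $a_1-\lambda a_2$, contrary to the induction hypothesis.

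Finally let $Z\subseteq A^{\otimes n}$ consist of the tensors killed by all maps $w_A(\,\cdot\otimes z)$. It is graded and $S_n$-stable. Suppose that it contains a non-zero homogeneous tensor $\sum_i a_i\otimes t_i$, where the $a_i$ and $t_i$ are homogeneous, the $a_i$ are independent and $t_1\ne0$. With $T$ as above, $Z$ contains $\sum_i(-1)^{|T||t_i|}Ta_i\otimes t_i=\pm Ta_1\otimes t_1$. Repeating this in the other positions, we find in $Z$ a tensor product of non-zero homogeneous elements. This contradicts primeness.
\end{proof}

A \textbf{tensor polynomial} is a linear combination $f$ of expressions $(w_1\otimes\dots\otimes w_m)\sigma$, where the $w_i$ are multilinear of total degree $n$ and $\sigma\in S_n$. It defines an even map $f_A:A^{\otimes n}\to A^{\otimes m}$. Tensor polynomials are closed under composition and tensor product. A matrix $f$ of them defines a map $f_A$ between finite direct sums of tensor powers of $A$.

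\begin{prop}\label{ranks}
For every matrix $f$ of tensor polynomials, the images of $f_A$ and $f_B$ are isomorphic superspaces.
\end{prop}
\begin{proof}
By Lemma \ref{separate}, a tensor polynomial $f$ vanishes on $A$ if and only if all the multilinear polynomials $w\circ(f\otimes\id)$ are superpolynomial identities of $A$. Hence $f_A=0$ if and only if $f_B=0$, and the same holds for matrices.

For a superspace $V$ of dimension $v$, let $g_q(V)$ be the dimension of the image of $\F S_q$ in $\mathrm{End}(V^{\otimes q})$. We claim that $g_q(V)^{1/q}\to v^2$ in every characteristic. Clearly $g_q(V)\le v^{2q}$. Suppose that $\sigma\in S_q$ has no decreasing subsequence of length $v+1$. Split $\{1,\dots,q\}$ into $v$ classes, possibly empty, on which $\sigma$ is increasing. Fix a homogeneous basis of $V$, and let $u_\sigma$ be the tensor with the $j$-th basis vector in the positions of the $j$-th class. Consider the coefficient of $\sigma u_\sigma$ in $\tau u_\sigma$ as a function of $\tau\in S_q$. The lexicographically least point of its support is $\sigma$. These functions are therefore linearly independent. By the Robinson--Schensted correspondence their number is $\sum(f^\lambda)^2$, summed over the $\lambda\vdash q$ with at most $v$ rows. Now \eqref{hook}, for a partition with nearly equal rows, proves the claim.

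Let $V_A$ and $V_B$ be the images of $f_A$ and $f_B$. For $e\in\F S_q$, the composite $e\circ f^{\otimes q}$ is again a matrix of tensor polynomials. So $e$ kills $V_A^{\otimes q}$ if and only if it kills $V_B^{\otimes q}$, and the claim gives $\dim V_A=\dim V_B$. This finishes the purely even case. Otherwise the characteristic is not $2$, and we apply the equality of ranks to $(1\pm(12))\circ f^{\otimes2}$. The difference between these two ranks is $\dim(V_A)_0-\dim(V_A)_1$, and likewise for $B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

If $A$ has dense span in $L$, then by continuity $A$ and $L$ satisfy the same multilinear identities over $\F$. In characteristic zero they then satisfy the same identities. This proves one implication.

Conversely, suppose that $\Id(A)=\Id(B)$. Choose $\ell$ and $d$ that work for both algebras, so that Subsection \ref{gauges} applies to both with the same $C$ and $c$. Let $\mathcal G$ be the set of gauges $p$ on $\cF$ such that endomorphisms of $\cF$ do not increase $p$, and $p(f)\ge c$ for all $f\in\cF\setminus\Id(A)$.

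Let $U$ be $A$ or $B$. For a faithful gauge $\alpha$ on $U$ and for $p\in\mathcal G$, put
\[
\alpha^*(G)=\sup_\varphi\alpha(\varphi(G)),\qquad p_U(t)=\inf\{p(G)\mid\varphi(G)=t\text{ for some }\varphi\}.
\]
Here $G\in\cF^{\otimes n}$, $t\in U^{\otimes n}$, and $\varphi$ runs over the homomorphisms $\cF\to U$. Clearly $\alpha^*\in\mathcal G$. The function $p_U$ is a gauge. Indeed, renaming the variables preserves $p$, so lifts of two tensors can be taken in disjoint variables and then added or multiplied; (G2) and (G3) are inherited from $p$. It is faithful, because a polynomial with a non-zero value is not an identity. Moreover $(p_U)^*\le p$.

By Lemma \ref{exist} the set $\mathcal G$ is non-empty. It is closed under infima of chains, so it has a minimal element $p$. Proposition \ref{completion}, applied to $p_U$, gives a filtered algebra $L_U\supseteq U$ over a field $\K_U$ which induces a faithful gauge $\alpha_U\le p_U$. Then $\alpha_U^*\in\mathcal G$ and $\alpha_U^*\le p$. By minimality,
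\begin{equation}\label{equal}
\alpha_A^*=p=\alpha_B^*.
\end{equation}

Write $L_U=\prod_j\K_Ue_j$, and let $\K'_U$ be the field of rational functions over $\K_U$ in variables $\xi_{ij}$. Define a homomorphism
\[
h_U:\cF\to(L_U)_{\K'_U},\qquad h_U(x_i)=\sum_j\xi_{ij}e_j .
\]
Its image has dense span, since the matrices $(\xi_{ij})_{i,j\le r}$ are invertible. Let $G\in\cF^{\otimes n}$. The norm of $L_U$ is bounded and submultiplicative, so each coordinate of $h_U(G)$ is a polynomial in finitely many $\xi_{ij}$. Its value at the coordinates of the elements $\varphi(x_i)$ is the corresponding coordinate of $\varphi(G)$. The first $r$ coordinates of the elements of $U$ form an $\F$-subspace spanning $\K_U^r$. This subspace is Zariski dense, because $\F$ is infinite. Thus a coordinate of $h_U(G)$ vanishes if and only if that coordinate of $\varphi(G)$ vanishes for every $\varphi:\cF\to U$. Hence $\|h_U(G)\|=\alpha_U^*(G)$.

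By \eqref{equal}, Lemma \ref{compare} applies to $h_A$ and $h_B$. Over a common extension $\M$, the algebras $(L_A)_\M$ and $(L_B)_\M$ are both the separated completion of $\M\otimes\cF$ for the same seminorm. They are therefore isomorphic as topological algebras. This algebra $L$ contains $A$ and $B$, each with dense span.

Finally, suppose that $A$ and $B$ are simple, and fix a non-zero $a\in A$. Some element $w(a,a,z)$ is non-zero and so generates $A$ as an ideal. Hence $a=\sum_i w_i(a,a,z_i)$, where the $w_i$ are multilinear. Let $m$ bound the number of entries of the tuples $z_i$. If a closed ideal $I$ of $L$ contains $y$ with $\|a-y\|=\varepsilon<C^{-m}$, then
\[
a\equiv\sum_i w_i(a-y,a-y,z_i)\pmod I,
\]
and the right side has norm at most $C^m\varepsilon^2$. Iteration gives $a\in I$. Then $A\subseteq I$, and so $I=L$. Thus every proper closed ideal misses a fixed neighborhood of $a$, and Zorn's lemma provides a maximal proper closed ideal $I$. The quotient $L/I$ is linearly compact and has no nontrivial closed ideals. The images of $A$ and $B$ have dense span in it, so they are non-zero. By simplicity, $A$ and $B$ embed in $L/I$. \hfill\qedsymbol

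\begin{rem}\label{examples}
(a) Some hypothesis on growth is needed. A linearly compact associative algebra is an inverse limit of finite-dimensional ones, so a simple algebra with dense span in it is a PI-algebra. Thus the conclusion of Theorem \ref{main} fails when $A=B$ is the Weyl algebra.

(b) A further completion is needed even when $A$ and $B$ are linearly compact. Give $A=\F[[x]]$ the operations $fg$ and $T(f)g$, where $T(f)=f''-xf'''$. Since $T(x^n)=n(n-1)(3-n)x^{n-2}$, the ring $B=\F[[x^2,x^3]]$ is a subalgebra. Both algebras are simple: a non-zero ideal contains an even power of $x$, and hence contains $1$. They are not isomorphic, even as rings. The map $f(x)\mapsto f(x+t)$ embeds both, with dense span, in $\K[[t]]$, where $\K=\F((x))$.
\end{rem}

\section{Proofs of Theorems \ref{super} and \ref{shestakov}}\label{proof2}

\subsection{Proof of Theorem \ref{super}}

Fix the parities $\epsilon_1,\dots,\epsilon_n$ of the arguments. On such arguments, the evaluations of a monomial with and without Koszul signs differ by a sign that does not depend on the algebra. So the multilinear graded polynomials with these parities correspond to the restrictions of the maps $w_A$, $w\in P_n$. This shows that (ii) implies (i). It also shows that the graded codimensions of $A$ are at most $2^nc_n(E(A))$. Hence Theorem \ref{main} and Lemma \ref{wedge} apply to $A$ as a graded algebra. In particular, (ii) and (iii) are equivalent.

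Assume (i), and suppose that (ii) fails. By symmetry we may assume that there is $w\in P_n$ such that $w_A$ vanishes on arguments of parities $\epsilon_1,\dots,\epsilon_n$, while $b=w_B(b_1\otimes\dots\otimes b_n)\neq0$ for some $b_i\in B_{\epsilon_i}$. Let $k\ge1$. By Lemma \ref{many} there are a multilinear monomial $\pi$ and a tuple $z$ of at most $\ell k$ homogeneous elements with $\pi(b,\dots,b,z)\ne0$, where $b$ occurs $k$ times. Form the polynomial
\[
\pi\big(w(x_{11},\dots,x_{1n}),\dots,w(x_{k1},\dots,x_{kn}),y\big).
\]
For each $i$, symmetrize it in $x_{1i},\dots,x_{ki}$ if $\epsilon_i=0$, and alternate it in these variables if $\epsilon_i=1$. Call the result $f$. The value of $f_B$ at $x_{ji}=b_i$ and $y=z$ is $\pm(k!)^n\pi(b,\dots,b,z)\neq0$. By (i), $f_A$ is non-zero at some homogeneous substitution, in which $x_{ji}=a_{ji}$, say.

In a non-zero summand of this value, each of the $k$ copies of $w$ has an argument $a_{ji}$ of parity different from $\epsilon_i$. So for some $i$ there are $r\ge k/n$ elements of parity $1-\epsilon_i$ among $a_{1i},\dots,a_{ki}$. Symmetrization with Koszul signs in odd arguments is ordinary alternation, and so is alternation in even arguments. Hence the graded polynomial corresponding to $f$ and to the parities of this substitution is alternating in these $r$ arguments. It has a non-zero value on $A$, so Lemma \ref{wedge} gives $r!\le C^{(n+\ell)k}$. This is false for large $k$. \hfill\qedsymbol

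\subsection{Proof of Theorem \ref{shestakov}}

The argument is in the spirit of the uniqueness of fibre functors \cite{De}, but it uses no Tannakian theory. We need a theorem of Auslander \cite{Au} (see also \cite{Bo}): two finite-dimensional modules $U$ and $U'$ over a finite-dimensional associative algebra are isomorphic if $\dim\mathrm{Hom}(Y,U)=\dim\mathrm{Hom}(Y,U')$ for all finite-dimensional modules $Y$.

Fix $k\ge1$. Matrices $f$ of tensor polynomials act on $\bigoplus_{n=1}^kA^{\otimes n}$ and on $\bigoplus_{n=1}^kB^{\otimes n}$, and the pairs $(f_A,f_B)$ form a finite-dimensional unital algebra $\Lambda$. A finite presentation of a $\Lambda$-module $Y$ exhibits $\mathrm{Hom}_\Lambda(Y,U)$ as the kernel of a matrix over $\Lambda$ acting on a power of $U$. By Proposition \ref{ranks} and Auslander's theorem, the even parts of our two modules are isomorphic, and so are the odd parts. We obtain even linear isomorphisms
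\[
\varphi_n:A^{\otimes n}\to B^{\otimes n}\qquad(1\le n\le k)
\]
that commute with all tensor polynomials between these degrees, and in particular with $S_n$.

Let $H$ be the superspace of all linear maps $A\to B$, and let $S$ be the free supercommutative algebra on $H^*$. Let $\Phi\in S\otimes H$ be the canonical element, regarded as an even $S$-linear map $S\otimes A\to S\otimes B$. The component of $S$ of degree $n$ is the space of $S_n$-coinvariants of $(H^*)^{\otimes n}$. Its dual is thus the space of $S_n$-equivariant maps $A^{\otimes n}\to B^{\otimes n}$. So there is an even linear form $\eta_k$ on the elements of $S$ of degree at most $k$ such that
\[
\eta_k(1)=1,\qquad\eta_k(\Phi^{\otimes n})=\varphi_n\quad(1\le n\le k),
\]
where $\eta_k$ is applied to matrix entries.

Let $I\subseteq S$ be the ideal generated by the entries of $\Phi\,\omega_A-\omega_B\,\Phi^{\otimes r}$, for all operations $\omega$, where $r$ is the arity of $\omega$. The product of such an entry with a monomial of degree $n$ is, up to sign, an entry of
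\[
\Phi^{\otimes(n+1)}(\omega_A\otimes\id)-(\omega_B\otimes\id)\Phi^{\otimes(n+r)} .
\]
It is killed by $\eta_k$ as soon as $k\ge n+r$. Thus each element of $I$ is killed by $\eta_k$ for all large $k$.

Define $S'$, $\Psi$, $I'$ and $\eta'_k$ in the same way for maps $B\to A$, using the $\varphi_n^{-1}$. The composite $\Psi\Phi$ has entries in $S'\otimes S$, and
\begin{equation}\label{counit}
(\eta'_k\otimes\eta_k)\big((\Psi\Phi)^{\otimes n}\big)=\varphi_n^{-1}\varphi_n=\id\qquad(n\le k).
\end{equation}
The two diagonal blocks of $\Psi\Phi$, relative to $A=A_0\oplus A_1$, have even entries. Let $\Delta$ be the product of their determinants. By \eqref{counit}, for each $m$ we have $(\eta'_k\otimes\eta_k)(\Delta^m)=1$ when $k$ is large. Hence no power of $\Delta$ lies in $I'\otimes S+S'\otimes I$.

The quotient of $S'\otimes S$ by this ideal is finitely generated, and its odd elements generate a nilpotent ideal. By the Nullstellensatz it has a homomorphism to $\F$ that kills the odd elements and does not kill $\Delta$. Under this homomorphism, $\Phi$ and $\Psi$ specialize to homomorphisms of superalgebras $A\to B\to A$ with invertible composite. Since $\dim A=\dim B$ by Proposition \ref{ranks}, the first of them is an isomorphism. \hfill\qedsymbol

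\begin{thebibliography}{EMO}
\bibitem[AH]{AH} E. Aljadeff, D. Haile, \emph{Simple $G$-graded algebras and their polynomial identities}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem[Au]{Au} M. Auslander, \emph{Representation theory of finite-dimensional algebras}, Contemp. Math. 13 (1982).
\bibitem[BY1]{BY1} Yu. Bahturin, F. Yasumura, \emph{Graded polynomial identities as identities of universal algebras}, Linear Algebra Appl. 562 (2019).
\bibitem[BY2]{BY2} Yu. Bahturin, F. Yasumura, \emph{Superpolynomial identities of finite-dimensional simple algebras}, arXiv:2406.17270.
\bibitem[BMS]{BMS} K. Beidar, A. Mikhalev, A. Slin'ko, \emph{A primality criterion for nondegenerate alternative and Jordan algebras}, Trudy Moskov. Mat. Obshch. 50 (1987).
\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[BD]{BD} A. Bianchi, D. Diniz, \emph{Identities and isomorphisms of finite-dimensional graded simple algebras}, arXiv:1804.01589.
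\bibitem[Bo]{Bo} K. Bongartz, \emph{A generalization of a theorem of M. Auslander}, Bull. London Math. Soc. 21 (1989).
\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[DR]{DR} V. Drensky, M. Racine, \emph{Distinguishing simple Jordan algebras by means of polynomial identities}, Comm. Algebra 20 (1992).
\bibitem[EMO]{EMO} T. Erickson, W. Martindale, J. Osborn, \emph{Prime nonassociative algebras}, Pacific J. Math. 60 (1975).
\bibitem[FL]{FL} A. Fern\'andez L\'opez, \emph{Jordan structures in Lie algebras}, Amer. Math. Soc., 2019.
\bibitem[GG]{GG} E. Garc\'ia, M. G\'omez Lozano, \emph{An elemental characterization of strong primeness in Lie algebras}, J. Algebra 312 (2007).
\bibitem[KZ]{KZ} P. Koshlukov, M. Zaicev, \emph{Identities and isomorphisms of graded simple algebras}, Linear Algebra Appl. 432 (2010).
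\bibitem[KR]{KR} A. Kushkulei, Yu. Razmyslov, \emph{Varieties generated by irreducible representations of Lie algebras}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1983), no. 5.
\bibitem[R1]{R1} Yu. Razmyslov, \emph{Simple Lie algebras in varieties generated by Lie algebras of Cartan type}, Math. USSR-Izv. 31 (1988).
\bibitem[R2]{R2} Yu. Razmyslov, \emph{Identities of algebras and their representations}, Amer. Math. Soc., 1994.
\bibitem[SZ]{SZ} I. Shestakov, M. Zaicev, \emph{Polynomial identities of finite dimensional simple algebras}, Comm. Algebra 39 (2011).
\bibitem[Sn]{Sn} A. Snowden, \emph{The spectrum of a twisted commutative algebra}, Proc. London Math. Soc. 128 (2024).
\bibitem[Z]{Z} E. Zelmanov, \emph{Absolute zero divisors and algebraic Jordan algebras}, Siberian Math. J. 23 (1982).
\end{thebibliography}
\end{document}
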